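# Spatial Patterns of Rydberg Excitations from Exact $N$-Body Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Snapshots of a driven, dissipative Rydberg gas, sorted by excitation number, have been modelled as classical particles with logarithmic pair potentials. We derive from the quantum master equation an explicit weight that contains all $N$-body terms, for any geometry, detuning and dephasing. We prove that it becomes exact at weak collective drive, uniformly in atom number and interaction strength, and at arbitrary drive in the limit of strong blockade. The logarithmic model follows, with an error bound, for strong dephasing and steep potentials. It fails for compressed patterns. There, $N$ excitations share $N-1$ logarithmic bonds rather than $N(N-1)/2$, and they remain in the bulk of a disc where the pair model pushes them to the rim.

---

Single-atom imaging of a laser driven Rydberg gas reveals crystal-like patterns once the images are sorted by the number $N$ of excitations [1]. Lechner and Zoller proposed that, in the dissipative steady state, each such sub-ensemble is a canonical ensemble with the pair potential [2]

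$$\phi(V)=\ln\frac{\gamma_s^2+(\Delta+V)^2}{\gamma_s^2+\Delta^2}. \tag{1}$$

Here $V$ is the bare interaction, $\Delta$ the detuning and $\gamma_s$ a power-broadened linewidth. Their evidence was numerical, and higher terms were estimated as a residual.

Other treatments rely on rate equations [3–5], short-time expansions in the Rabi frequency [6], or models of imperfectly blockaded superatoms [7]. Exact solutions are known without drive [8], for uniform all-to-all interactions [9], and for chains with dissipation at one end [10]. The locality of effective Gibbs Hamiltonians has been established order by order in the coupling between sites [11]. None of these results determines the $N$-body interaction of a driven gas with large, position-dependent couplings.

This Letter determines that interaction. Let $P(S)$ be the probability that exactly the atoms in the set $S$ are excited. Wherever the probabilities are nonzero, the expansion

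$$P(S)=\exp\Big[-\sum_{A\subseteq S}\Phi(A)\Big],\qquad \Phi(A)=-\sum_{B\subseteq A}(-1)^{|A\setminus B|}\ln P(B) \tag{2}$$

defines $k$-body potentials $\Phi_k$, with $k=|A|$, that are common to all sub-ensembles. We obtain them from one formula, Eq. (5), prove when it is exact, and use it to delimit the validity of Eq. (1). All results are analytical. The proofs are in the Supplementary Materials.

*Model –* We take $N_a$ two-level atoms with $n_i=|r\rangle\langle r|_i$ and arbitrary real couplings $V_{ij}$, for instance $C_p/r_{ij}^p$:

$$H=\sum_i\Big(\Delta n_i+\frac\Omega2\sigma_i^x\Big)+\sum_{i<j}V_{ij}n_in_j,$$

$$\dot\rho=-i[H,\rho]+\Gamma\sum_i\Big(\sigma_i^-\rho\sigma_i^+-\tfrac12\{n_i,\rho\}\Big)+\Gamma_z\sum_i(\sigma_i^z\rho\sigma_i^z-\rho). \tag{3}$$

For $\Gamma>0$ and $\Gamma_z\ge0$ the steady state $\rho$ is unique, and $P(S)=\langle S|\rho|S\rangle$. Throughout, $N=|S|$. We set

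$$\gamma=\frac\Gamma2+2\Gamma_z,\qquad \lambda=\frac{\Omega^2}{2\gamma\Gamma},\qquad f(v)=\frac1{1+v^2},\qquad L=f(\Delta/\gamma).$$

The collective drive is measured by

$$z=\lambda N_b,\qquad N_b=1+\max_i\sum_{j\ne i}\min\Big(1,\frac{|V_{ij}|}{\gamma}\Big). \tag{4}$$

The number $N_b$ counts the atoms in a blockade volume. On a $d$-dimensional lattice with $p>d$ it stays finite as $N_a\to\infty$.

*Exact $N$-Body Interaction –* Give each excitation two ages, $\alpha_i$ in the ket and $\beta_i$ in the bra of $\rho$. To do so, draw independent exponential variables $t_i$ of rate $\Gamma$ and $\tau_i$ of rate $\gamma$. Set $(\alpha_i,\beta_i)=(t_i+\tau_i,t_i)$ or $(t_i,t_i+\tau_i)$ with equal probability. The weight of $S$ is the average

$$W(S)=\Big\langle\exp\Big\{-i\Delta\sum_{i\in S}(\alpha_i-\beta_i)-i\sum_{i<j\in S}V_{ij}\big[\min(\alpha_i,\alpha_j)-\min(\beta_i,\beta_j)\big]\Big\}\Big\rangle . \tag{5}$$

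It involves only the $N$ excited atoms and does not contain $\Omega$.

**Theorem 1 (weak drive, any interaction).** *If $z\le1/200$, then for all $N_a$, $V_{ij}$, $\Delta$, $\Gamma_z$ and $S$,*

$$\Big|\frac{P(S)}{\lambda^NP(\emptyset)}-W(S)\Big|\le e^{110Nz}-1. \tag{6}$$

Letting $z\to0$ shows that $W\ge0$. The post-selected distribution is within total variation distance $(e^{110Nz}-1)/\overline W$ of the normalized weight $W$, where $\overline W$ is the mean of $W$ over $N$-element sets. The sample as a whole may contain arbitrarily many excitations on average.

**Theorem 2 (strong blockade, any drive).** *Let $V_{ij}=\Lambda u_{ij}$ with all $u_{ij}>0$, and fix arbitrary $N_a$, $\Omega>0$, $\Delta$, $\Gamma>0$ and $\Gamma_z\ge0$. For every $S\neq\emptyset$, the quantity $\Lambda^{2(N-1)}W(S)$ has a finite positive limit as $\Lambda\to\infty$, and*

$$\lim_{\Lambda\to\infty}\frac{P(S)}{\lambda^NW(S)}=\frac1{1+\lambda L\,[N_a+1+(N_a-1)\Gamma/2\gamma]}. \tag{7}$$

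The right side does not depend on $S$. In this limit, every post-selected ensemble is therefore given exactly by $W$, however strongly the system is driven.

For strong dephasing, Eq. (5) reduces to an average over the orders $(i_1,\dots,i_N)$ in which the excitations can be created:

$$W_{\rm cl}(S)=\frac1{N!}\sum_{\rm orders}\prod_{k=1}^Nf\Big(\frac{\Delta+\sum_{l<k}V_{i_li_k}}\gamma\Big),\qquad |W-W_{\rm cl}|\le\frac{N(N-1)\Gamma}{\gamma+\Gamma}. \tag{8}$$

In this regime we can also treat arbitrary drive at finite interaction. Put $\delta_i(S)=\Delta+\sum_{j\in S\setminus i}V_{ij}$. Let $\pi$ be the stationary law of the rate equations [4,5], in which atom $i$ flips at rate $\Gamma\lambda f(\delta_i/\gamma)$ and decays at rate $\Gamma$. Let $M=\lambda N_a$ and $K=e^M$. If $z<1$, one may take $K=1/(1-z)$ instead.

**Theorem 3 (strong dephasing, any drive).**

*(a) For all parameters, $\|P-\pi\|_{\rm TV}\le4KM^2(M+2)\,\Gamma/\gamma$.*

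*(b) If $\Delta\ge0$ and all $V_{ij}\ge0$, then for every $S$,*

$$e^{-M}\prod_{k=1}^N\frac k{k+M}\le\frac{\pi(S)}{\lambda^NW_{\rm cl}(S)}\le1 .$$

*(c) Let $\Delta=0$, $V_{ij}\ge0$ and $\gamma_s=\gamma\sqrt{1+\lambda}$. Define the pair model by $P_{\log}(S)\propto[\lambda/(1+\lambda)]^N\exp[-\sum_{i<j\in S}\phi(V_{ij})]$. Then*

$$\|\pi-P_{\log}\|_{\rm TV}\le\tfrac32KM(M+3)(\lambda N_s)^2,$$

*where $N_s=\max_i\sum_{j\ne i}\chi(V_{ij}/\gamma_s)$ and $\chi(v)=v^{3/4}(1+v^2)^{-1/2}$.*

*Analytical Results –* Parts (a) and (c) derive the pair model from Eq. (3), with a power broadening normalized differently from that of Ref. [2]. The number $N_s$ counts only atoms in the soft shell $V\sim\gamma_s$. For a homogeneous gas with $p\ge2d$, it equals the number of atoms with $V>\gamma_s$ times

$$\frac dp\int_0^\infty\chi(v)\,v^{-1-d/p}\,dv\le\frac{8d}p .$$

At fixed $M$ and blockade radius, the total error is thus $O(\Gamma/\gamma)+O(p^{-2})$, uniformly in the atom density.

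For $N=2$, Eq. (5) gives the pair potential at any dephasing. With $\kappa=2\Gamma_z$, $\gamma_1=\gamma+\Gamma$, $\Delta_1=\Delta+V$ and $\Delta_2=2\Delta+V$, its weak-drive value is

$$e^{-\Phi_2}=\frac{\Gamma^2(\gamma_1^2+\Delta_1^2)+\kappa(\kappa+\Gamma)(4\gamma_1^2+\Delta_2^2)+\frac12\kappa\Gamma V^2}{L\,(\gamma_1^2+\Delta_1^2)(4\gamma^2+\Delta_2^2)}. \tag{9}$$

This reduces to Eq. (1), with $\gamma_s=\gamma$, as $\Gamma/\gamma\to0$. It also contains the two-photon resonance $V=-2\Delta$, known from coherent dynamics [12]. There $e^{-\Phi_2}\simeq1+\Gamma\Delta^2/2\gamma^3$ for $\Gamma\ll\gamma\ll|\Delta|$, whereas Eq. (1) gives $1$.

For $N=3$ and $\Delta=0$, Eq. (8) gives the three-body potential. With $v_{ij}=V_{ij}/\gamma$ and $\{i,j,k\}=\{1,2,3\}$,

$$e^{-\Phi_3}=1+\frac13\sum_{k=1}^3\frac{v_{ik}v_{jk}\,(v_{ik}v_{jk}-2)}{1+(v_{ik}+v_{jk})^2}. \tag{10}$$

It is repulsive for dilute triples and attractive for compressed ones. For a large equilateral triangle $\Phi_3\simeq2v^2$, compared with $3v^2$ for the three pair terms together.

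For compressed patterns the higher terms cannot be neglected. Consider two similar configurations $S$ and $sS$, with scale ratio $s$, in a strongly blockaded sample with $V\propto r^{-p}$. Since $W(S)$ depends only on the couplings within $S$, Theorem 2 gives, at any drive and dephasing,

$$\frac{P(sS)}{P(S)}\to s^{2p(N-1)}. \tag{11}$$

The pair model predicts $s^{pN(N-1)}$, which is the wrong exponent for every $N\ge3$. Inserting Eq. (11) into Eq. (2) shows that each $\Phi_k$ with $k\ge2$ changes by $(-1)^k\,2p\ln(1/s)$. All orders are equally singular, so no fixed truncation of Eq. (2) describes all sub-ensembles.

The difference is visible in the disc geometry of Refs. [1,2]. At any drive, take $\Lambda\to\infty$, then $\Gamma/\gamma\to0$, and then let the atoms fill the unit disc uniformly. The density of the $N$ excitations becomes proportional to

$$W_\infty=\frac1{N!}\sum_{\rm orders}\prod_{k=2}^N\Big(\sum_{l<k}r_{i_li_k}^{-p}\Big)^{-2}, \tag{12}$$

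while the pair model gives $\prod_{i<j}r_{ij}^{2p}$.

**Proposition 4.** *Let $p>2$, and consider the outer ring of area fraction $\eta\in(0,1)$. In the pair model, the expected fraction of excitations in the ring tends to $1$ as $N\to\infty$, for every $\eta$. Under Eq. (12) it is at most $c_p/\ln(1/\eta)$ for all $N$, where $c_p$ depends only on $p$.*

In conclusion, the weight $W$ sums all $N$-body interactions between post-selected Rydberg excitations while keeping the reduction from $N_a$ atoms to $N$ particles. It is exact in two complementary limits of the full master equation, and it shows how the logarithmic model breaks down under compression. We have no closed form when drive, interaction and dephasing are all intermediate. Our constants are not optimized, and those of Theorem 3 are too large to certify the percent-level agreement reported in Ref. [2]. Since compressed sectors with large $N$ are rare, Eqs. (9)–(11) with $N=2,3$ offer the most direct experimental tests.

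## Supplementary Materials

### Uniqueness and Bounds on Coherences

The support of a stationary state is invariant under the jump operators $\sigma_i^-$, so it contains $|\emptyset\rangle$. Two distinct stationary states would give two with orthogonal supports, namely the positive and negative parts of their difference. Hence $\rho$ is unique and $P(\emptyset)>0$.

Label each atom by its ket and bra occupations $a_ib_i\in\{00,10,01,11\}$. Fix the labels on a set $D$, with $c$ coherences ($10$ or $01$) and $m$ labels $11$. Let $\rho_D$ be the resulting block of $\rho$, an operator on the remaining atoms.

**Lemma.** *With $\epsilon=\Omega/2\gamma$, one has $\|\rho_D\|_1\le\epsilon^c\lambda^m$.*

*Proof.* Stationarity reads $(c\gamma+m\Gamma-\mathcal K)\rho_D=$ (laser terms on $D$). Here $\mathcal KX=-i(H'X-XH'')$ plus the dissipators outside $D$, with $H'$ and $H''$ Hermitian. By the Trotter formula, $e^{t\mathcal K}$ contracts the trace norm. The resolvent therefore has norm at most $1/(c\gamma+m\Gamma)$.

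A coherence on atom $i$ is fed by $\Omega/2$ times the difference of the two diagonal blocks of $\rho_{D\setminus i}$. That difference has norm at most $\|\rho_{D\setminus i}\|_1$. A label $11$ is fed by two coherences. Induction on $c+2m$, using $\Omega\epsilon=\Gamma\lambda$, gives

$$(c\gamma+m\Gamma)\|\rho_D\|_1\le\tfrac\Omega2\big(c\,\epsilon^{c-1}\lambda^m+2m\,\epsilon^{c+1}\lambda^{m-1}\big)=(c\gamma+m\Gamma)\epsilon^c\lambda^m.\qquad\square$$

### Weak Drive: Proof of Theorem 1

We use the decomposition of paths into coherences ("blips") and populations from the spin-boson problem [13]. Cluster expansions over world lines are familiar in imaginary time [14]. In the present problem the interaction is a pure phase, which makes the estimates uniform in $V_{ij}$.

**Excursions.** Start from $|\emptyset\rangle$ at time $-T$, and let $P_T$ be the distribution at time $0$. Expand Eq. (3) in laser flips and decay jumps. A ket or bra flip has weight $\mp i\Omega/2$, and a jump $11\to00$ has weight $\Gamma$. A blip of length $\tau$ has weight $e^{-(\gamma\pm i\Delta)\tau}$, and a plateau (label $11$) of length $t$ has weight $e^{-\Gamma t}$.

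Cut each atom's history into excursions $\omega$ away from $00$. Two excursions on atoms $i\ne j$ interact through the factor

$$1+\zeta(\omega,\omega')=\exp\Big[-iV_{ij}\int(a_ia_j-b_ib_j)\,dt\Big].$$

On the same atom, $1+\zeta$ is $0$ if they overlap and $1$ otherwise. In all cases $|1+\zeta|\le1$.

Let $\mu$ be the complex measure of excursions that close before time $0$. Let $\nu_i$ be that of excursions on atom $i$ that are still open, with label $11$, at time $0$. Then, exactly,

$$P_T(S)=\int\prod_{i\in S}d\nu_i(\omega_i)\prod_{i<j}[1+\zeta(\omega_i,\omega_j)]\;Z[\xi\mu],\qquad \xi(\omega)=\prod_{i\in S}[1+\zeta(\omega_i,\omega)], \tag{S1}$$

where $Z[\mu]=\sum_n\frac1{n!}\int d\mu^n\prod_{k<l}[1+\zeta(\omega'_k,\omega'_l)]=P_T(\emptyset)$.

Summed over its two orientations, a blip with its two flips has absolute mass $2(\Omega/2)^2/\gamma=\Gamma\lambda$. Open excursions with $n$ blips therefore have mass at most $\lambda^n$. Closed ones have mass at most $\Gamma\lambda^n$ per unit starting time for each of the two possible endings, flip or decay.

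For upper bounds we drop the restriction to $[-T,0]$ and append a fictitious plateau to excursions that end by a flip. Every excursion then has $n$ independent exponential blips of rate $\gamma$ and $n$ independent exponential plateaus of rate $\Gamma$. Let $\tau$ and $t$ be their total lengths, $\ell=\tau+t$, and $q=2\gamma\tau+\Gamma t$. Since $2\gamma\ge\Gamma$, we have $\ell\le q/\Gamma$. Also

$$\langle e^{cq}\rangle=m(c)^n,\qquad m(c)=\frac1{(1-2c)(1-c)}.$$

**Convergence.** The function $\zeta$ vanishes unless the excursions overlap, and $|\zeta|\le2$. The phase accumulates only while a blip of one overlaps the other. Integrating over the starting time $t_0'$ of $\omega'$ thus gives two bounds,

$$\int|\zeta|\,dt_0'\le2(\ell+\ell')\le\frac{2(q+q')}\Gamma,\qquad \int|\zeta|\,dt_0'\le|V_{ij}|(\tau\ell'+\tau'\ell)\le\frac{|V_{ij}|}\gamma\frac{qq'}\Gamma .$$

Use the first if $i=j$ or $|V_{ij}|\ge\gamma$, and the second otherwise. The sum over $j$ is at most $N_b(2+q)(2+q')/\Gamma$.

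Choose $A(\omega)=c(2+q)$ with $c=20z\le0.1$. Then $e^{2c}\le1.222$, $m\le1.389$, $m'/m\le3.612$ and $\lambda\le0.005$. For open or closed $\omega$ we obtain

$$\int d|\mu|(\omega')\,|\zeta(\omega,\omega')|\,e^{A(\omega')}\le(2+q)\,2N_be^{2c}\sum_{n\ge1}(\lambda m)^n\Big(2+n\frac{m'}m\Big)\le20z(2+q)=A(\omega). \tag{S2}$$

We now use Ueltschi's form of the Kotecký–Preiss theorem [15]. It assumes $|1+\zeta|\le1$, $\int e^Ad|\mu|<\infty$, and that the left side of (S2) is at most $A(\omega)$. It concludes that $Z[\mu]=\exp\sum_n\int U_n\,d\mu^n$, with symmetric functions $U_n$ depending only on $\zeta$, and that

$$\sum_nn\int|U_n(\omega,\cdot)|\,d|\mu|^{n-1}\le e^{A(\omega)}.$$

For finite $T$ the theorem applies to both $\mu$ and $\xi\mu$. Moreover, $|\prod_k\xi(\omega_k')-1|\le\sum_{k,i}|\zeta(\omega_i,\omega_k')|$. Using (S2) once more, we find

$$Z[\xi\mu]/Z[\mu]=e^\Psi,\qquad|\Psi|\le\sum_{i\in S}A(\omega_i).$$

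**Leading term.** Divide (S1) by $Z[\mu]$. Keeping only open excursions with one blip and setting $\Psi=0$ gives a term $\lambda^NW_T(S)$, which tends to $\lambda^NW(S)$ as $T\to\infty$. Bound $|e^\Psi-1|$ by $e^{\sum A}-1$ on these histories, and $|e^\Psi|$ by $e^{\sum A}$ on all others. This yields

$$\Big|\frac{P_T(S)}{\lambda^NP_T(\emptyset)}-W_T(S)\Big|\le\Big(\frac{e^{2c}m}{1-\lambda m}\Big)^N-1\le e^{110Nz}-1,$$

where we used $\ln m\le3.3c$ and $-\ln(1-\lambda m)\le1.5z$. Multiply by $P_T(\emptyset)$ and average over $T$. The time-averaged state converges to the unique steady state, which proves Eq. (6). $\square$

### Evaluation of the Weight

Suppose the intervals $[t_i,t_i+\tau_i]$ are disjoint. The phase in Eq. (5) is then

$$\sum_i\pm\tau_i\Big(\Delta+\sum_{j:\,t_j>t_i}V_{ij}\Big).$$

Using this expression for all values of the variables gives $W_{\rm cl}$, because the order of the $t_i$ is uniform and $\langle\cos\tau\delta\rangle=f(\delta/\gamma)$. Two given intervals overlap with probability $\Gamma/(\gamma+\Gamma)$, and the two integrands differ by at most $2$. This proves Eq. (8). Equation (10) follows from $(1+u^2)(1+v^2)=1+(u+v)^2+uv(uv-2)$.

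For $N=2$, follow the pair backward in time from the first blip. By complex conjugation we may take it to be $10$. It accumulates phase at rate $\Delta_1$ until one of three events occurs:

1. It ends, at rate $\gamma$. The other atom then contributes $L$.
2. The other atom enters $01$, at rate $\Gamma/2$. No phase accumulates until one blip ends, and the remaining blip contributes $L$ on average.
3. The other atom enters $10$, at rate $\Gamma/2$. Phase accumulates at rate $\Delta_2$ until one blip ends, and then at rate $\Delta$.

Hence

$$W={\rm Re}\,\frac{(\gamma+\frac\Gamma2)L+\frac\Gamma2\frac{2\gamma}{2\gamma+i\Delta_2}\frac\gamma{\gamma+i\Delta}}{\gamma_1+i\Delta_1}=L\,{\rm Re}\,\frac{2\gamma\gamma_1+i(\kappa\Delta_2+\Gamma\Delta_1)}{(\gamma_1+i\Delta_1)(2\gamma+i\Delta_2)}.$$

Taking the real part and dividing by $L^2$ gives Eq. (9).

### Strong Blockade: Proof of Theorem 2

**Rescaling.** Put

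$$E=\sum_{i<j}u_{ij}n_in_j,\qquad B_0=\sum_i|i\rangle\langle\emptyset|,\qquad B=\sum_i\sigma_i^+-B_0 .$$

Let $h$ be diagonal, with $h(\emptyset)=1$ and $h(S)=(2/\Omega)^N\Lambda^{N-1}$ otherwise. Then

$$hHh^{-1}=\Lambda(E+B)+\Delta\sum_in_i+B_0+\tfrac{\Omega^2}4\big(B_0^\dagger+B^\dagger/\Lambda\big),\qquad h\sigma_i^-h^{-1}=\tfrac\Omega2\big[|\emptyset\rangle\langle i|+O(1/\Lambda)\big].$$

The stationary equation for $Y=h\rho h\ge0$ is regular at $\Omega=0$. By the Lemma, $Y$ stays bounded as $\Omega\to0$ at fixed $\Lambda$. We include the case $\Omega=0$ by taking any limit point. By Theorem 1, its diagonal is $(2/\gamma\Gamma)^N\Lambda^{2N-2}W(S)$ for $S\neq\emptyset$.

Since $E(S)>E(T)$ whenever $S\supsetneq T\ne\emptyset$, we can diagonalize $E+B=RER^{-1}$. Here $R|\emptyset\rangle=|\emptyset\rangle$, and for $T\neq\emptyset$,

$$R_{S,T}=\sum_{T=S_0\subset\dots\subset S_n=S}\ \prod_{k=1}^n\frac1{E(T)-E(S_k)},$$

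where each step adds one atom. The operator $\tilde n_i=R^{-1}n_iR$ annihilates $|\emptyset\rangle$ and equals $n_i$ plus terms that strictly raise $E$. The matrix $X=R^{-1}Y(R^{-1})^\dagger\ge0$ obeys

$$i\Lambda[E,X]=GX+XG^\dagger+\tfrac{\Gamma\Omega^2}4\sum_iX_{i,i}|\emptyset\rangle\langle\emptyset|+4\Gamma_z\sum_i\tilde n_iX\tilde n_i^\dagger+O(\|X\|/\Lambda), \tag{S3}$$

with $G=-iR^{-1}B_0-i\frac{\Omega^2}4B_0^\dagger-(\gamma+i\Delta)\sum_i\tilde n_i$.

**Limiting equations.** Any limit of bounded solutions as $\Lambda\to\infty$ commutes with $E$. It also makes the right side of (S3) vanish within each eigenspace of $E$.

The eigenspace $E=0$ consists of the states with at most one excitation. There

$$(\gamma+i\Delta)X_{i,\emptyset}=-iX_{\emptyset,\emptyset}+i\tfrac{\Omega^2}4\sum_jX_{i,j},\qquad(2\gamma-4\Gamma_z\delta_{ij})X_{i,j}=i(X_{i,\emptyset}-X_{\emptyset,j}).$$

For $\Omega>0$, this block obeys the rescaled master equation of an ideal superatom, whose steady state is unique by the argument above. For $\Omega=0$, the two equations determine the block from $X_{\emptyset,\emptyset}$. In both cases the solution is permutation symmetric. With the normalization $X_{\emptyset,\emptyset}+\frac{\Omega^2}4\sum_iX_{i,i}=1$, it is

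$$X_{i,i}=x,\qquad X_{i,j}=\frac\Gamma{2\gamma}\,x\quad(i\ne j),\qquad x(\Omega)=\frac{2L/\gamma\Gamma}{1+\lambda L[N_a+1+(N_a-1)\Gamma/2\gamma]}. \tag{S4}$$

For $E(S)=E(T)=e>0$, the limiting equation is

$$\big[\gamma|S\triangle T|+\Gamma|S\cap T|+i\Delta(|S|-|T|)\big]X_{S,T}=4\Gamma_z\sum_i\langle S|\tilde n_iX_{<e}\tilde n_i^\dagger|T\rangle, \tag{S5}$$

where $X_{<e}$ collects the blocks of lower energy. The bracket is nonzero, and neither $\Omega$ nor any element with index $\emptyset$ appears. Every higher block is therefore $x$ times a matrix independent of $\Omega$.

**Convergence.** The $E=0$ block of $X$ equals that of $Y$, and is bounded in $\Lambda$ by the Lemma. If $\|X\|$ diverged along a sequence, a limit point of $X/\|X\|$ would solve (S5) with vanishing $E=0$ block. It would then vanish entirely, which is impossible. So $X$ is bounded, and ${\rm Tr}\,\rho=1$ becomes the normalization used above. Hence $X$ converges to the solution of (S4) and (S5).

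For $S\ne\emptyset$ it follows that

$$Y_{S,S}=\langle S|RXR^\dagger|S\rangle\to x(\Omega)F(S),$$

with $F$ independent of $\Omega$. Each energy block contributes a nonnegative amount. The block $E=0$ contributes a positive amount, because all $R_{S,\{i\}}$ with $i\in S$ have the sign $(-1)^{N-1}$. Thus $F(S)>0$. The case $\Omega=0$ gives the claim about $W$, and the ratio $x(\Omega)/x(0)$ gives Eq. (7). $\square$

**Derivation of Eq. (12).** Let $\Gamma\to0$ at fixed $\gamma$, and set $x=1$. The bracket in (S5) has modulus at least $\gamma$ for $S\ne T$, and equals $\Gamma N$ for $S=T$. Its sources involve only proper subsets of $S$ and $T$. By induction, $X_{S,T}=O(\Gamma^{1-|S\cap T|})$.

To leading order, therefore, $F(S)=X_{S,S}$, and only the sources $X_{S\setminus k,S\setminus k}$ matter. Since $\langle S|\tilde n_i|S\setminus k\rangle=-\delta_{ik}/\sum_{j\in S\setminus k}u_{jk}$, the leading terms satisfy

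$$N\,F(S)=\frac{2\gamma}\Gamma\sum_{k\in S}\frac{F(S\setminus k)}{\big(\sum_{j\in S\setminus k}u_{jk}\big)^2}.$$

For $u_{ij}=r_{ij}^{-p}$, the solution is $(2\gamma/\Gamma)^{N-1}W_\infty$.

### Strong Dephasing: Proof of Theorem 3

We use the generator form of Stein's method [16]. Write $w=\Gamma\lambda$ and $f_i=f(\delta_i(S)/\gamma)$. Let $Q$ be the generator of the rate equations. For an event $\mathcal A$, put $g=\int_0^\infty[e^{tQ}1_{\mathcal A}-\pi(\mathcal A)]\,dt$.

Couple two copies of the process using shared clocks. Each atom is emptied by a clock of rate $\Gamma$. At the rings of a second clock, of rate $w$, it flips if a shared uniform variable lies below $f_i$. Then $|g(S\cup i)-g(S)|$ is at most the mean coalescence time.

Both copies are dominated by independent atoms with birth rate $w$ and death rate $\Gamma$. For that process, the mean time to go from $k$ to $k-1$ excitations satisfies

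$$T_k\le\frac1{\Gamma k}+\frac Mk\,T_{k+1},$$

so $T_k\le e^M/\Gamma$. The copies have coalesced once it is empty.

Alternatively, each disagreement heals at rate at least $\Gamma$. It creates others at rate at most $wN_b$, because $|f(u+v)-f(u)|\le\min(1,|v|)$. The expected number of disagreements is then at most $e^{-\Gamma(1-z)t}$.

For either choice of $K$, we get $|g(S\cup i)-g(S)|\le K(|S|+1)/\Gamma$. Since $Qg=\pi(\mathcal A)-1_{\mathcal A}$, every distribution $P'$ satisfies

$$\|P'-\pi\|_{\rm TV}\le\frac K\Gamma\sum_i\sum_{S\not\ni i}(|S|+1)\,\big|wf_iP'(S)-(\Gamma+wf_i)P'(S\cup i)-J_i(S)\big| \tag{S6}$$

for any divergence-free current $J_i(S)$ from $S$ to $S\cup i$.

**(a)** Take $P'=P$ and the stationary quantum current $J_i(S)=-\Omega\,{\rm Im}\,\rho_{S\cup i,S}-\Gamma P(S\cup i)$. Equation (3) gives

$$(\gamma+i\delta_i)\rho_{S\cup i,S}=-\tfrac{i\Omega}2[P(S)-P(S\cup i)]+r_i(S),$$

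where $r_i$ contains the decay and laser terms of atoms $k\ne i$. The modulus in (S6) is thus at most $\Omega|r_i(S)|/\gamma$.

Sum over $S$. Each diagonal element of the block with labels $(10,11)$ on $(i,k)$ occurs twice, with coefficient $\Gamma$. Each diagonal element of the blocks $(10,10)$ and $(10,01)$ occurs twice, with coefficient $\Omega/2$. Now use $|S|+1\le2+\sum_{l\ne i,k}n_l$ and apply the Lemma to two and three atoms:

$$\sum_S(|S|+1)|r_i(S)|\le(M+2)N_a(2\Gamma\epsilon\lambda+2\Omega\epsilon^2)=4\Gamma M(M+2)\epsilon .$$

Summing over $i$ and using $N_a\Omega\epsilon=\Gamma M$ proves (a).

**(b)** Conditioning on the last atom in the order gives $NW_{\rm cl}(S)=\sum_{i\in S}f_iW_{\rm cl}(S\setminus i)$. Let $n_S=\prod_{i\in S}n_i$. Additional excitations can only lower $f_i$, so stationarity implies

$$N\langle n_S\rangle_\pi\le\lambda\sum_{i\in S}f_i\langle n_{S\setminus i}\rangle_\pi .$$

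By induction, $\pi(S)\le\langle n_S\rangle_\pi\le\lambda^NW_{\rm cl}(S)$.

The total exit rate from $S$ is at most $\Gamma(N+M)$. Dropping the inflow from larger sets gives

$$(N+M)\,\pi(S)\ge\lambda\sum_{i\in S}f_i\,\pi(S\setminus i).$$

Domination gives $\pi(\emptyset)\ge(1+\lambda)^{-N_a}\ge e^{-M}$, and the lower bound follows by induction.

**(c)** Take $P'=P_{\log}$ and $J=0$, and write $v_j=V_{ij}/\gamma_s$ for $j\in S$. Since

$$\frac{wf_i}{\Gamma+wf_i}=\frac\lambda{1+\lambda}\,f\Big(\sum_jv_j\Big),$$

the modulus in (S6) is at most $wP_{\log}(S)\,|f(\sum_j v_j)-\prod_j f(v_j)|$.

Let $v_1$ be the largest $v_j$, let $s$ be the sum of the others, and let $b=\sum_{j<l}v_jv_l$. Then

$$0\le1-\frac{f(v_1+s)}{f(v_1)}\le2v_1s+s^2\le3b,\qquad0\le1-\prod_{j\ge2}f(v_j)\le v_1s\le b .$$

Consequently,

$$\Big|f\Big(\sum_jv_j\Big)-\prod_jf(v_j)\Big|\le f(v_1)\min(1,3b)\le3\sum_{j<l}\chi(v_j)\chi(v_l).$$

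The pair model is repulsive, so $\langle n_D\rangle\le\lambda^{|D|}$ and $\langle(|S|+1)n_jn_l\rangle\le(M+3)\lambda^2$. Summing over $j<l$ and over $i$ proves (c). $\square$

### Patterns in a Disc: Proof of Proposition 4

All areas and averages below refer to the uniform probability measure on the unit disc.

**The weight $W_\infty$.** Fix an order, and let $d_k$ be the distance from point $k$ to the nearest earlier point. Points with $d_k\ge r$ are mutually $r$-separated, so there are at most $16/r^2$ of them. The $m$-th largest $d_k$ is thus at most $4/\sqrt m$, and

$$W_\infty\le\prod_{m=1}^{N-1}(16/m)^p .$$

For a lower bound on the mean, suppose $m$ points have been placed, and remove discs of radius $(2m)^{-1/2}$ around them. At least half the area remains. The integral of $\sum_lr_l^{-p}$ over the remainder is at most $(2m)^{p/2}/(p-2)$. By Markov's inequality, this sum is at most four times that value on an area of at least $1/4$. Integrating the points one at a time gives

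$$\langle W_\infty\rangle\ge\prod_{m=1}^{N-1}\frac{(p-2)^2}{64(2m)^p}.$$

The normalized density is therefore at most $C^N$, with $C=64\cdot32^p/(p-2)^2$. Let $N_\eta$ be the number of points in the ring. The expectation of $\eta^{-N_\eta}$ is at most $(2C)^N$. Jensen's inequality gives the claim with $c_p=\ln2C$.

**The pair model.** Concentration on the boundary is a classical property of the two-dimensional Coulomb gas. We include a direct proof.

Use complex coordinates $x_i$, so that $s_i=1-|x_i|^2$ is uniform on $[0,1]$. The weight is $|\mathcal D|^{2p}$, where $\mathcal D=\det(x_i^{k})_{0\le k<N}$. Hadamard's inequality gives $|\mathcal D|^2\le\prod_i\min(N,1/s_i)$.

The event that all $s_i<1/N$ has probability $N^{-N}$. Conditioned on it, rotational invariance gives

$$\langle|\mathcal D|^2\rangle=N!\prod_{k<N}\langle|x|^{2k}\rangle\ge N!\,(1-1/N)^{N(N-1)/2}\ge(Ne^{-3/2})^N .$$

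By Jensen's inequality, the normalization is at least $N^{-N}(Ne^{-3/2})^{pN}$. The normalized density is thus at most

$$e^{3pN/2}\prod_iN\min\big[1,(Ns_i)^{-p}\big].$$

Each factor in the product integrates to at most $2$, and to at most $(N\eta)^{1-p}$ over $s_i>\eta$. For $N\eta\ge1$, the probability that at least $\theta N$ points lie outside the ring is therefore at most

$$(4e^{3p/2})^N(N\eta)^{-(p-1)\theta N}.$$

This tends to zero for every $\theta>0$. $\square$
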